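# Absence of magnetic order in non-abelian chiral spin liquids via loop equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal blocks of Wess–Zumino–Witten models serve as wave functions of lattice spin systems, and they include the non-abelian chiral spin liquids of Greiter and Thomale. These states are expected to be magnetically disordered, but the evidence has been numerical. We prove that no local order parameter transforming non-trivially under the symmetry group has long-range order in such a state. This holds for every simple group, every level, every block, and every uniformly separated set of sites in the plane or on a torus. For the spin-$k/2$ liquid on a square-lattice cylinder we also show that spin correlations decay at least like $\mathrm{dist}^{-1/k}$. The main tool is an operator-valued loop equation, and no plasma analogy is needed.

## 1. Introduction

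### 1.1. Preface

This paper shows that a large family of wave functions proposed as two-dimensional spin liquids cannot order magnetically. For most of them the squared amplitudes do not form a Gibbs measure with a pair interaction, so the usual tools of statistical mechanics do not apply.

The simplest member of the family is due to Kalmeyer and Laughlin [KL]. Place spins $1/2$ at points $z_1,\dots,z_N\in\mathbb C$, with $N$ even, and label basis vectors by the set $U$ of up spins. In the rotation invariant form of [NCS2], the state is
$$\psi_1(U)=\mathbf 1\{|U|=N/2\}\prod_{i\in U,\ j\notin U}\frac1{z_i-z_j}.\tag{1.1}$$
It is a lattice version of the Laughlin state at filling $1/2$. Greiter and Thomale [GT] introduced non-abelian analogues with spin $k/2$, modelled on the Moore–Read and Read–Rezayi states. Their rotation invariant form is
$$\psi_k=P\,\psi_1^{\otimes k},\tag{1.2}$$
where $P$ projects the $k$ spins at each site onto their symmetric subspace.

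The vector (1.2) is a conformal block of the $SU(2)$ Wess–Zumino–Witten (WZW) model at level $k$. Any conformal block of any WZW model can be read in the same way as a state of spins located at the insertion points. This construction and its parent Hamiltonians were developed in [NCS1, NCS2, NS, TNS, BQ, GCSN1].

To be a spin liquid, such a state must at least have no magnetic order. Invariance under global rotations does not ensure this, since the finite-volume ground state of a Néel antiferromagnet is also a singlet. Resemblance to a quantum Hall fluid does not ensure it either. The simulations in [GCSN2] show that Laughlin states with filling $1/q$ on the half-filled square lattice order antiferromagnetically for $q\ge5$.

For $k=2$, Monte Carlo computations indicate exponential decay of spin correlations [WB]. Analytic treatments assume a screening hypothesis. It concerns a Coulomb gas for $k=1$, a two-component plasma for Moore–Read states [BGN], and a perturbed conformal field theory in general [DRR]. We know of no proof that magnetic order is absent for any $k\ge2$. Below we give one for all WZW states, using only the null vector relation of the current algebra.

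### 1.2. Main results

Let $\Sigma=\mathbb C/\Gamma$, where $\Gamma$ is either $\{0\}$ or a lattice of rank two. Let $\overline\Sigma$ be the Riemann sphere in the first case and $\Sigma$ in the second. Let $\varrho\in(0,\infty]$ be the length of the shortest non-zero vector of $\Gamma$.

Fix an integer $k\geq1$ and distinct sites $z_1,\dots,z_N\in\Sigma$. Site $j$ carries a finite-dimensional unitary representation $V_j$ of $SU(2)$, with spin operators $S_j^3,S_j^\pm$. For a function $f$ on the sites put
$$E(f)=\sum_jf(z_j)S_j^+,\qquad F(f)=\sum_jf(z_j)S_j^-,\qquad S^3(f)=\sum_jf(z_j)S_j^3,\qquad S^3=S^3(1).$$
Let $\psi\in\bigotimes_jV_j$ be a unit vector and write $\langle A\rangle=\langle\psi,A\psi\rangle$.

**Assumption 1.** Distinct points of the preimage $\Lambda\subset\mathbb C$ of the sites are at distance at least $1$. The irreducible constituents of each $V_j$ have spin at most $k/2$.

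**Assumption 2.** The vector $\psi$ is $SU(2)$-invariant. For every meromorphic function $f$ on $\overline\Sigma$ of degree $d\ge1$ with no pole at a site,
$$E(f)^{kd+1}\psi=0.\tag{1.3}$$

Section 5 verifies Assumption 2 for (1.2), for its torus version, and for all conformal blocks of level $k$.

An operator $O$ has *charge* $p$ if $[S^3,O]=pO$. A family $(O_j)_{j=1}^N$ is *$r$-local* if $\|O_j\|\le1$ and $O_j$ acts only on the sites within distance $r$ of $z_j$.

**Theorem 1.1.** *Let Assumptions 1 and 2 hold, and let $(O_j)$ be an $r$-local family with a common charge $p\neq0$. For every square $Q$ of side $R$ with $2\le R\le\varrho/3$,*
$$\Big\|\frac1{R^2}\sum_{z_j\in Q}O_j\psi\Big\|\le\frac{C}{(\log R)^{\delta}},\qquad\delta=(74k)^{-3},\tag{1.4}$$
*where $C$ depends only on $k$ and $r$.*

In a singlet $\langle\mathbf S_i\cdot\mathbf S_j\rangle=\frac32\langle S_i^+\psi,S_j^+\psi\rangle$. Taking $O_j=g_jS_j^+/k$ with suitable phases $g_j$ therefore gives, for every site $i$,
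$$\frac1{R^2}\sum_{z_j\in Q}|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le\frac{C}{(\log R)^{\delta}}.\tag{1.5}$$

**Corollary 1.2.** *Let $G$ be a compact, simply connected, simple Lie group. Let $\psi$ be the normalized spin wave function of any conformal block of $G$ at level $k$ on $\overline\Sigma$, with sites separated as in Assumption 1. Let $(O_j)$ be an $r$-local family with $\int_GgO_jg^{-1}dg=0$ for all $j$. Then (1.4) holds with $C$ depending only on $G$, $k$ and $r$.*

**Remark 1.3.** The $O_j$ may depend on $j$ arbitrarily. Thus Néel, spiral, aperiodic and spin-nematic orders are all excluded. The bounds are uniform in $N$, and the sites need not form a lattice.

We also show that the spin density is hyperuniform.

**Theorem 1.4.** *Let $\Sigma=\mathbb C$, let Assumptions 1 and 2 hold, and let $f$ be a real Schwartz function. There are $c,C>0$, depending only on $k$ and $f$, such that for all $y\in\mathbb C$ and $R\ge2$ the operator $T=\sum_jf\big(\frac{z_j-y}R\big)S_j^3$ satisfies*
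$$\langle e^{c|T|}\rangle\le CR^{36k},\qquad\text{and hence}\qquad\langle T^2\rangle\le C(\log R)^2.$$

For independent spins on a lattice the variance would be of order $R^2$.

On the square lattice, (1.5) improves to a pointwise power law. We use the cylinder geometry of [GCSN1], in which the sites are
$$e^{2\pi(a+\mathrm ib)/L},\qquad a\in\{1,\dots,M\},\quad b\in\mathbb Z/L\mathbb Z.\tag{1.6}$$

**Theorem 1.5.** *Let $L$ be even and let $\psi$ be the normalization of (1.2) on the sites (1.6). For $i\ne j$,*
$$|\langle\mathbf S_i\cdot\mathbf S_j\rangle|\le Ck^2\,\mathrm{dist}(i,j)^{-1/k}.$$
*Here $C$ is an absolute constant and $\mathrm{dist}$ is the distance on the flat cylinder with coordinates $(a,b)$.*

**Remark 1.6.** We do not prove the expected exponential decay, and the exponent $\delta$ has not been optimized. Order parameters invariant under the group, such as dimerization, are not covered. In the plane our results concern the exact singlets (1.2). These differ at finite size from the droplets with a Gaussian factor written in [KL, GT]; see [GCSN1] for the comparison.

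### 1.3. Methods

For a function $t$ that is finite and non-zero at the sites, define
$$Y(t)=\prod_jt(z_j)^{2S_j^3}.$$
This observable is the exponential of a linear statistic of the spins. Our main algebraic result says that it acts on $\psi$ as a polynomial whose degree does not depend on $N$.

**Theorem 1.7.** *Let Assumption 2 hold. Let $t$ be meromorphic on $\overline\Sigma$, of degree $d\ge1$, with no zero or pole at a site. Then*
$$Y(t)\psi=\sum_{m=0}^{kd}\frac{(-1)^m}{(m!)^2}\,F(1/t)^mE(t)^m\psi.\tag{1.7}$$

We call (1.7) a loop equation, by analogy with the exact identities for product observables of discrete log-gases. Those are obtained by cancellation of residues, for one species of particles in [BGG] and for two in [DK]. A cancellation of this kind, with up and down spins as the species, appears in Section 5.2. The proof of (1.7) uses the standard description of spectral flow as a product of two Weyl reflections; see [Kac].

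Small fluctuations of a conserved charge obstruct symmetry breaking, as observed by Pitaevskii and Stringari [PS]. We exploit this through the complex rotations of McBryan and Spencer [MS], in the operator form of Koma and Tasaki [KT].

Rotating by $Y(t)$ costs a power of the distance with exponent proportional to $k$. It gains a power with exponent proportional to the charge of the observable. The method therefore gives nothing for a single spin, but it does show that high powers of the order parameter in distant boxes are nearly uncorrelated. Uniform convexity then forces the order parameter to shrink by a fixed factor between the scales $L$ and $L^2$.

### 1.4. Structure of the paper

Section 2 proves the loop equation. Section 3 applies it to functions of degree three, which gives Theorem 1.4 and a decorrelation estimate. Theorem 1.1 is proved in Section 4. Section 5 checks Assumption 2 in the examples and proves Corollary 1.2. Section 6 proves Theorem 1.5 and is independent of Sections 2–4.

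### 1.5. Notation

We write $\mathrm i=\sqrt{-1}$ and $|f|_1=\sum_j|f(z_j)|$. Squares are half-open, and a square of side at most $\varrho/3$ is identified with its image in $\Sigma$. On spin $s$ the operators $S^\pm$ have norm at most $s+1/2$, so $\|S_j^\pm\|\le k$ and $\|2S_j^3\|\le k$. Constants $C$ may change from line to line and depend only on the parameters allowed in the statement being proved.

## 2. Loop equations

### 2.1. Proof of Theorem 1.7

For $s\ne0$ we have
$$\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1/s&1\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}=\begin{pmatrix}s&0\\0&1/s\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Apply this identity in $V_j$ with $s=t(z_j)$, and take the tensor product over $j$. The last matrix becomes a global rotation, which fixes $\psi$. Hence $e^{E(t)}e^{-F(1/t)}e^{E(t)}\psi=Y(t)\psi$, that is,
$$e^{-F(1/t)}e^{E(t)}\psi=e^{-E(t)}Y(t)\psi.\tag{2.1}$$

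Both $\psi$ and $Y(t)\psi$ lie in $\ker S^3$. The operator $E(t)$ raises $S^3$ by one, and $F(1/t)$ lowers it by one. Projecting (2.1) onto $\ker S^3$ gives
$$\sum_{m\ge0}\frac{(-1)^m}{(m!)^2}F(1/t)^mE(t)^m\psi=Y(t)\psi.$$
The terms with $m>kd$ vanish by (1.3). ∎

### 2.2. Polynomial bounds

**Proposition 2.1.** *Let Assumptions 1 and 2 hold, and let $t$ be as in Theorem 1.7. Then, with $C=C(k,d)$,*
$$\|Y(t^{\pm1})\psi\|\le C\,(1+|t-1|_1)^{kd}\,(1+|t^{-1}-1|_1)^{kd}.$$

*Proof.* The function $1/t$ also has degree $d$, so it suffices to treat $Y(t)$. Fix $m\le kd$. The operators $E(\cdot)$ commute and $E(1)\psi=0$. Therefore
$$v:=E(t)^m\psi=E(t-1)^m\psi,\qquad\|v\|\le(k|t-1|_1)^m.$$

Moreover $E(1)v=0$ and $S^3v=mv$, so $v$ lies in the subspace of total spin $m$. The operator $F(1)$ preserves this subspace and has norm at most $m+1$ on it. Expand $F(1/t)^m=(F(t^{-1}-1)+F(1))^m$ by the binomial theorem, letting the powers of $F(1)$ act first. This gives
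$$\|F(1/t)^mv\|\le(k|t^{-1}-1|_1+m+1)^m\|v\|.$$
Summing over $m$ in (1.7) completes the proof. ∎

## 3. Application of the loop equations

Assumptions 1 and 2 are in force in Sections 3 and 4.

### 3.1. Test functions

We need $|t^{\pm1}-1|_1$ to be bounded uniformly in $N$, so we take $t-1$ to have cubic decay. For $x\in\mathbb C\setminus\Lambda$ and $\lambda\ne0$ put
$$h_x(z)=\sum_{\omega\in\Gamma}\frac1{(z-x-\omega)^3},\qquad t_{x,\lambda}=1-\lambda h_x,\qquad W(x)=\sum_{z\in\Lambda}\frac1{|z-x|^3}.$$
The function $t_{x,\lambda}$ has degree $3$ on $\overline\Sigma$. For all but finitely many $\lambda$ it does not vanish at any site.

We have $|h_x|_1\le W(x)$. Since $\Lambda$ is $1$-separated,
$$W(x)\le C+\mathrm{dist}(x,\Lambda)^{-3}.\tag{3.1}$$
Let $\mathrm{Av}_R$ denote the average over $\lambda$, with respect to area, in the annulus $R^3\le|\lambda|\le2R^3$.

**Lemma 3.1.** *For $R\ge1$ and $x\notin\Lambda$,*
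$$\mathrm{Av}_R\ \max_\pm\ \log\|Y(t_{x,\lambda}^{\pm1})\psi\|\le C+18k\log R+6k\log(1+W(x)).$$

*Proof.* We first check that $\mathrm{Av}_R|1-\lambda h|^{-1}\le6$ for every $h\in\mathbb C$. By scaling we may take $R=1$. If $|h|\le1/4$, the integrand is at most $2$. Otherwise the average is at most
$$\frac4{3\pi}\int_{|\lambda|\le2}\frac{d^2\lambda}{|\lambda-1/h|}\le\frac{16}3.$$

For $t=t_{x,\lambda}$ we have $t^{-1}-1=\lambda h_x/(1-\lambda h_x)$. Thus
$$|t-1|_1\le2R^3W(x),\qquad\mathrm{Av}_R\,|t^{-1}-1|_1\le12R^3W(x).$$
Now apply Proposition 2.1 with $d=3$ and use the concavity of the logarithm. ∎

### 3.2. Proof of Theorem 1.4

We write $f$ as a superposition of the functions $\log|t_{x,\lambda}|$. By Jensen's formula,
$$\varphi(z):=\mathrm{Av}_1\log|1-\lambda z^{-3}|=\mathrm{Av}_1\log_+\big(|\lambda|/|z|^3\big).$$
This function is integrable and has compact support. Its Fourier transform is
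$$\widehat\varphi(\xi)=6\pi|\xi|^{-2}\,\mathrm{Av}_1\big(1-J_0(|\lambda|^{1/3}|\xi|)\big),$$
where $J_0$ is the Bessel function. So $\widehat\varphi$ is smooth, has bounded derivatives, and satisfies $\widehat\varphi(\xi)\ge c(1+|\xi|)^{-2}$.

It follows that $f=\nu*\varphi$ for a real Schwartz function $\nu$. After rescaling,
$$f\Big(\frac{z-y}R\Big)=\int\nu(a)\,\mathrm{Av}_R\log|t_{y+Ra,\lambda}(z)|\,d^2a.$$

We may assume $K:=\int|\nu|>0$. The map $g\mapsto\log\langle e^{S^3(g)}\rangle$ is convex on real functions $g$, and
$$\langle e^{\pm4S^3(\log|t|)}\rangle=\|Y(t^{\pm1})\psi\|^2.$$
Jensen's inequality and Lemma 3.1 therefore give
$$\log\langle e^{\pm4T/K}\rangle\le C+36k\log R+\frac{12k}K\int|\nu(a)|\log(1+W(y+Ra))\,d^2a.$$

By (3.1), the integral of $\log(1+W)$ over any unit square is at most an absolute constant. The same then holds for $a\mapsto\log(1+W(y+Ra))$. As $\nu$ decays rapidly, the last term is bounded uniformly in $y$, $R$ and the sites.

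This proves the first estimate with $c=4/K$. The second follows by integrating the tail bound $\min(1,CR^{36k}e^{-cs})$ for $|T|$. ∎

### 3.3. Operators of large charge

From now on $q=37k$, and $(O_j)$ is as in Theorem 1.1.

**Proposition 3.2.** *There are $L_0$ and $C$, depending on $k$ and $r$, with the following property. Let $L\ge L_0$ and let $Q$ be a square of side $L^2\le\varrho/3$. Let $Q',Q''\subset Q$ be squares of side $L$ whose centers are at least $L^{7/4}$ apart. Then for all sites $i_1,\dots,i_q$ in $Q'$ and $j_1,\dots,j_q$ in $Q''$,*
$$|\langle O_{i_1}\cdots O_{i_q}O_{j_1}^*\cdots O_{j_q}^*\rangle|\le C/L.$$

*Proof.* **Step 1.** We choose the test function. Every point of $\mathbb C$ is within $1/2$ of a point whose distance to $\Lambda$ is at least $1/2$. So we can pick $x$ with $\mathrm{dist}(x,\Lambda)\ge1/2$ whose distance to the center of $Q'$ lies in $[2L-1,2L+1]$.

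Apply Lemma 3.1 with $R=L^{3/2}$, together with (3.1). It provides $\lambda$ with $L^{9/2}\le|\lambda|\le2L^{9/2}$ such that $t=t_{x,\lambda}$ satisfies
$$\|Y(t^{\pm1})\psi\|\le CL^{27k}.\tag{3.2}$$

If $L_0$ is large, every $z$ within distance $r$ of $Q$ satisfies $|z-x|\le\frac32L^2\le\varrho/2$. For such $z$,
$$|h_x(z)-(z-x)^{-3}|\le\sum_{\omega\in\Gamma\setminus\{0\}}\frac8{|\omega|^3}\le C\varrho^{-3}\le CL^{-6}.$$
Within distance $r$ of $Q'$ we have $L\le|z-x|\le3L$. Within distance $r$ of $Q''$ we have $|z-x|\ge L^{7/4}/2$. Consequently, for large $L_0$,
$$C^{-1}L^{3/2}\le|t|\le CL^{3/2}\ \text{ within $r$ of }Q',\qquad|t-1|\le\tfrac12\ \text{ within $r$ of }Q''.\tag{3.3}$$

**Step 2.** We conjugate by the observable. Charges of non-zero operators lie in $\frac12\mathbb Z$. Suppose first that $p\ge1/2$, and put $Y=Y(t)$ and $\kappa=L^{3/2}$. Since $Y=\kappa^{2S^3}Y(t/\kappa)$,
$$Y^{-1}O_iY=\kappa^{-2p}\,Y(t/\kappa)^{-1}O_i\,Y(t/\kappa).$$
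On the right, all factors of $Y(t/\kappa)$ cancel except those at the boundedly many sites on which $O_i$ acts. So (3.3) gives $\|Y^{-1}O_iY\|\le CL^{-3/2}$ for $z_i\in Q'$. The same argument with $\kappa=1$ gives $\|Y^{-1}O_j^*Y\|\le C$ for $z_j\in Q''$.

Let $A$ be the product in the statement. As $Y$ is normal, $\|Y^*\psi\|=\|Y\psi\|$. By (3.2),
$$|\langle A\rangle|=|\langle Y^*\psi,(Y^{-1}AY)Y^{-1}\psi\rangle|\le CL^{54k-3q/2}=CL^{-3k/2}.$$
If $p\le-1/2$, repeat the argument with $1/t$ in place of $t$ and $\kappa=L^{-3/2}$. ∎

## 4. Absence of magnetic order

This section proves Theorem 1.1 in three steps.

**Step 1.** We replace the operators by random variables. Let $\mathcal J$ be any set of sites at mutual distances greater than $2r$. The operators $O_j$, $j\in\mathcal J$, then act on disjoint sets of sites. For $\omega\in\{\pm1,\pm\mathrm i\}$ define
$$M_j(\omega)=\tfrac14+\tfrac18\big(\bar\omega O_j+\omega O_j^*\big).$$
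These operators are non-negative, and
$$\sum_\omega M_j(\omega)=1,\qquad\sum_\omega2\omega M_j(\omega)=O_j.$$

Hence $\mathbb P\big((\omega_j)_{j\in\mathcal J}\big)=\langle\prod_{j\in\mathcal J}M_j(\omega_j)\rangle$ is a probability measure. For pairwise distinct indices, the variables $\xi_j=2\omega_j$ satisfy
$$\mathbb E\big[\xi_{i_1}\cdots\xi_{i_m}\bar\xi_{j_1}\cdots\bar\xi_{j_m}\big]=\langle O_{i_1}\cdots O_{i_m}O_{j_1}^*\cdots O_{j_m}^*\rangle.\tag{4.1}$$

For a square $Q$ of side $L\in[1,\varrho/3]$ put
$$X_Q=\frac1{L^2}\sum_{j\in\mathcal J,\ z_j\in Q}\xi_j,\qquad A(L)=\sup_Q\mathbb E|X_Q|^{2q},$$
where the supremum is over squares of side $L$. Assumption 1 gives $|X_Q|\le C$. From (4.1) with $m=1$ and $\|O_j\psi\|\le|\xi_j|$ we get
$$\Big\|\frac1{L^2}\sum_{j\in\mathcal J,\ z_j\in Q}O_j\psi\Big\|^2\le\mathbb E|X_Q|^2\le A(L)^{1/q}.\tag{4.2}$$

**Step 2.** We deduce the theorem from the following recursion, which is proved in Step 3.

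**Claim.** *For every integer $L\ge L_0$ with $L^2\le\varrho/3$,*
$$A(L^2)\le\Big(1-\frac1{4q^2}\Big)A(L)+CL^{-1/2}.\tag{4.3}$$

Take $L_0\ge3$ to be an integer and set $L_n=L_0^{2^n}$. The errors $L_n^{-1/2}$ decay doubly exponentially in $n$. Iterating (4.3) therefore yields
$$A(L_n)\le Ce^{-n/(4q^2)}\qquad\text{whenever }L_n\le\varrho/3,\tag{4.4}$$
uniformly in $\mathcal J$.

Let $Q$ have side $R$. If $R<L_0$, then (1.4) is trivial. Otherwise choose $n$ with $L_n\le R<L_{n+1}$, so that $n\ge\log\log R-C$.

A greedy coloring splits the sites into a bounded number of classes, each with mutual distances greater than $2r$. Hence the sites in $Q$ split into at most $C(R/L_n)^2$ sets $\mathcal J$ as in Step 1, each contained in a square of side $L_n$. By (4.2), (4.4) and the triangle inequality, the left side of (1.4) is at most
$$Ce^{-n/(8q^3)}\le C(\log R)^{-1/(8q^3)}.$$
Since $8q^3=(74k)^3$, this is (1.4).

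**Step 3.** We prove the Claim. We use the following inequality for $u,v\in\mathbb C$:
$$\Big|\frac{u+v}2\Big|^{2q}\le\Big(1-\frac1{4q^2}\Big)\frac{|u|^{2q}+|v|^{2q}}2+\frac1{4q^2}\operatorname{Re}(u^q\bar v^q).\tag{4.5}$$

To verify it, assume $\mu=\max(|u|,|v|)>0$ and put
$$s=\frac{|u|^2+|v|^2}2,\qquad B=\frac{|u|^{2q}+|v|^{2q}}2,\qquad\varepsilon=\frac{|u-v|^2}{4s}\in[0,1].$$
The left side of (4.5) equals $s^q(1-\varepsilon)^q$, which is at most $B-B\varepsilon$. Since $B\ge\mu^{2q}/2$ and $s\le\mu^2$,
$$B\varepsilon\ge\frac{\mu^{2q-2}|u-v|^2}8\ge\frac{|u^q-v^q|^2}{8q^2}=\frac{B-\operatorname{Re}(u^q\bar v^q)}{4q^2}.$$
This proves (4.5).

Now divide a square $Q$ of side $L^2$ into $L^2$ squares of side $L$. Then $X_Q$ is the average of $(X_{Q'}+X_{Q''})/2$ over the $L^4$ ordered pairs $(Q',Q'')$ of small squares. Convexity and (4.5) give
$$\mathbb E|X_Q|^{2q}\le\Big(1-\frac1{4q^2}\Big)A(L)+\frac1{L^4}\sum_{Q',Q''}\big|\mathbb E\big[X_{Q'}^q\overline X_{Q''}^{\,q}\big]\big|.$$

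The pairs whose centers are closer than $L^{7/4}$ form a fraction at most $CL^{-1/2}$ of all pairs, and each contributes a bounded term.

For any other pair, expand the powers. There are at most $CL^{4q-2}$ terms with a repeated index, and they contribute $O(L^{-2})$. By (4.1) and Proposition 3.2, the remaining terms contribute $O(L^{-1})$. This proves (4.3), and with it Theorem 1.1. ∎

## 5. Conformal blocks and examples

It suffices to check (1.3) for functions with $d$ simple poles, all lying in $\Sigma$. Indeed, let $f$ be as in Assumption 2. For small $\varepsilon\ne0$, the function $f/(1-\varepsilon f)$ has $d$ simple poles, all in $\Sigma$ and away from the sites. Its values at the sites tend to those of $f$ as $\varepsilon\to0$.

### 5.1. WZW states

We recall the definition from [TUY]; see also [Bea]. Let $\mathfrak g$ be the complexified Lie algebra of $G$. Let $\theta$ be its highest root, $e$ a root vector for $\theta$, and $SU(2)_\theta\subset G$ the corresponding subgroup.

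For a dominant weight $\mu$ with $\langle\mu,\theta^\vee\rangle\le k$, let $\mathcal H_\mu$ be the integrable highest weight module of level $k$ over the affine Lie algebra of $\mathfrak g$. Its top component is the $G$-module $V_\mu$, which is annihilated by all positive modes.

Attach such weights $\mu_j$ to the sites. A *conformal block* is a linear functional $\Psi$ on $\bigotimes_j\mathcal H_{\mu_j}$ that is invariant under $\mathfrak g$-valued meromorphic functions on $\overline\Sigma$ with poles only at the sites. Its *spin wave function* is its restriction to the top components. This is a vector $\psi\in\bigotimes_jV_j$ with $V_j=V_{\mu_j}^*$, and we assume it is non-zero.

We use two standard facts.

1. *Propagation of vacua* [TUY, Bea]. Given further distinct points $u_1,\dots,u_d$, there is a conformal block $\widetilde\Psi$ with the vacuum module $\mathcal H_0$ at each $u_a$ such that $\widetilde\Psi(v\otimes\Omega^{\otimes d})=\Psi(v)$. Here $\Omega\in\mathcal H_0$ is the vacuum vector.
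2. *Integrability* [Kac]. The modes $e(n)$ commute, $e(n)\Omega=0$ for $n\ge0$, and $e(-1)^{k+1}\Omega=0$.

**Proposition 5.1.** *The spin wave function of a conformal block of level $k$ satisfies Assumption 2 for the group $SU(2)_\theta$.*

*Proof.* Constant functions give $G$-invariance. Let $f$ have simple poles $u_1,\dots,u_d$ with residues $c_1,\dots,c_d$.

The element $e\otimes f$ acts as $A+B$, where $A$ acts on the site modules and $B$ on the vacuum modules. These commute, and $\widetilde\Psi\circ(A+B)=0$. Hence
$$\Psi(A^mv)=(-1)^m\,\widetilde\Psi\big(v\otimes B^m\Omega^{\otimes d}\big),\qquad B^m\Omega^{\otimes d}=\Big(\sum_{a=1}^dc_a\,e(-1)^{(a)}\Big)^m\Omega^{\otimes d}.$$
For $m=kd+1$, each monomial in the last expression contains a $(k+1)$-st power of some $e(-1)^{(a)}$, so it vanishes.

On the top components $A$ acts as $\sum_jf(z_j)e^{(j)}$. Its transpose is a non-zero multiple of $E(f)$, which gives (1.3). ∎

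*Proof of Corollary 1.2.* Under $SU(2)_\theta$, the constituents of $V_j$ have spin at most $\langle\mu_j,\theta^\vee\rangle/2\le k/2$. So Assumptions 1 and 2 both hold.

There are finitely many weights of level $k$, and each $O_j$ acts on boundedly many sites. Thus the spaces on which the $O_j$ act fall into finitely many unitary equivalence classes of $G$-modules.

On each such space, the operators with zero average form a sum of non-trivial irreducible $G$-modules. Each summand is spanned by the $G$-translates of its highest weight vector. If that weight is $\mu\ne0$, this vector has charge $\langle\mu,\theta^\vee\rangle/2>0$.

Choosing a basis of such translates in each class, we can write
$$O_j=C\sum_{a=1}^{n}g_a\,O_{j,a}\,g_a^{-1}.$$
Here $C$, $n$ and $g_a\in G$ depend only on $G,k,r$, and each family $(O_{j,a})_j$ is $r$-local with a common positive charge. Since $g_a^{-1}\psi=\psi$, the corollary follows by applying Theorem 1.1 to each family. ∎

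### 5.2. Chiral spin liquids

We now check Assumption 2 for the explicit states directly, without representation theory of affine algebras.

In the plane put $\vartheta(z)=z$ and $\Theta=1$. On the torus we may rescale so that $\Gamma=\mathbb Z+\tau\mathbb Z$, since this does not affect Assumption 2. There we let $\vartheta$ be the odd Jacobi theta function, and $\Theta$ any linear combination of the two functions
$$\sum_{n\in\mathbb Z+a}e^{2\pi\mathrm i\tau n^2+2\pi\mathrm inw},\qquad a\in\{0,1/2\}.$$

Fix lifts of the sites to $\mathbb C$, and define
$$\zeta_U=\sum_{i\in U}z_i-\sum_{j\notin U}z_j,\qquad\Pi(U)=\prod_{i\in U,\ j\notin U}\frac1{\vartheta(z_i-z_j)},\qquad\psi_1(U)=\mathbf 1\{|U|=N/2\}\,\Theta(\zeta_U)\Pi(U).$$
In the plane this is (1.1). On the torus these are the states of [NS], where they are shown to coincide with the Kalmeyer–Laughlin states for square lattices.

**Proposition 5.2.** *The vector $P\psi_1^{\otimes k}$ satisfies Assumption 2. On the torus the $k$ factors may have different functions $\Theta$.*

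*Proof.* Consider first $k=1$. Fix $m\ge1$ and a set $U$ with $|U|=N/2+m$, and put
$$\mathcal G(w_1,\dots,w_m)=\Theta(w)\prod_{a<b}\vartheta(w_a-w_b)^2\prod_{a=1}^m\frac{\prod_{j\notin U}\vartheta(w_a-z_j)}{\prod_{i\in U}\vartheta(w_a-z_i)},\qquad w=\zeta_U-2\sum_aw_a.$$
In each variable, the denominator has two more factors of $\vartheta$ than the numerator. In the plane this gives $\mathcal G=O(w_a^{-2})$ at infinity.

On the torus we use the rules
$$\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-e^{-\pi\mathrm i\tau-2\pi\mathrm iz}\vartheta(z),$$
$$\Theta(w-2)=\Theta(w),\qquad\Theta(w-2\tau)=e^{-2\pi\mathrm i\tau+2\pi\mathrm iw}\Theta(w).$$
Under $w_a\mapsto w_a+\tau$, the product of the $\vartheta$ factors is multiplied by $e^{2\pi\mathrm i\tau-2\pi\mathrm iw}$. So $\mathcal G$ is elliptic in each variable.

For distinct $i_1,\dots,i_m\in U$, a comparison of factors gives
$$\psi_1(U\setminus\{i_1,\dots,i_m\})=c\,\Pi(U)\operatorname*{Res}_{w_1=z_{i_1}}\cdots\operatorname*{Res}_{w_m=z_{i_m}}\mathcal G,$$
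where $c=\pm\vartheta'(0)^m$ does not depend on the indices. If two indices coincide, the iterated residue is zero.

Let $f$ have simple poles $u_1,\dots,u_d\in\Sigma$ with residues $c_1,\dots,c_d$, and no other poles on $\overline\Sigma$. In each variable, the residues of $f(w_a)\mathcal G$ sum to zero. Therefore
$$(E(f)^m\psi_1)(U)=(-1)^mc\,\Pi(U)\sum_{b_1,\dots,b_m=1}^dc_{b_1}\cdots c_{b_m}\,\mathcal G(u_{b_1},\dots,u_{b_m}).$$
For $m=d+1$, two arguments of $\mathcal G$ coincide in every term, so the sum is zero. This is (1.3). The case $f=1$, $m=1$ gives $E(1)\psi_1=0$, which together with $S^3\psi_1=0$ shows that $\psi_1$ is invariant.

For general $k$, the operator $E(f)$ is a sum of $k$ commuting operators, one for each factor, and it commutes with $P$. Every monomial in $E(f)^{kd+1}$ contains one of these operators to a power at least $d+1$. This proves (1.3), and invariance is inherited from the factors. ∎

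In the plane $\psi_k\ne0$, because its coefficient at a configuration with the same set $U$ in all factors is $\psi_1(U)^k$.

## 6. The square lattice

This section proves Theorem 1.5. We obtain the sharp cost of a complex rotation from reflection positivity and the chessboard argument of [FILS]. All constants here are absolute.

### 6.1. Reflection positivity

For $z,z'\neq0$ let
$$D(z,z')=\frac L{2\pi}\,\frac{|z-z'|}{\sqrt{|zz'|}}.$$
If the cylinder coordinates of $z$ and $z'$ differ by $(a,b)$, then
$$D(z,z')^2=(L/\pi)^2\big(\sinh^2(\pi a/L)+\sin^2(\pi b/L)\big).\tag{6.1}$$

A *charge distribution* is a real measure $\gamma=\sum_x\gamma_x\delta_x$ with finite support avoiding $0$ and the sites. When its total mass is zero, define $u_\gamma(z)=\sum_x\gamma_x\log D(z,x)$ and
$$Z(\gamma)=\big\|e^{2S^3(u_\gamma)}\psi\big\|\prod_{\{x,x'\}}D(x,x')^{2k\gamma_x\gamma_{x'}},$$
where the product is over unordered pairs of distinct points. Thus $Z(\gamma)>0$ and $Z(0)=1$.

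**Lemma 6.1.** *Let $\sigma$ be the reflection in a line through $0$. Assume that $\sigma$ preserves the set of sites and fixes none of them. Let $\alpha,\beta$ be charge distributions of equal total mass, supported in one of the open half-planes bounded by this line. Then*
$$Z(\alpha-\sigma\beta)^2\le Z(\alpha-\sigma\alpha)\,Z(\beta-\sigma\beta).$$

*Proof.* **Step 1.** We remove inessential factors. Rotating the plane multiplies $\psi$ by a phase. So we may assume that $\sigma z=\bar z$ and that $\alpha,\beta$ are supported in the upper half-plane.

Any factor of the form $c(\alpha)c(\beta)$ in $Z(\alpha-\sigma\beta)$ cancels from the inequality. Put $\gamma=\alpha-\sigma\beta$, and replace $D$ by the Euclidean distance. Since $\gamma$ has mass zero, this adds a constant to $u_\gamma$, which has no effect because $S^3\psi=0$. It also multiplies the product over pairs by $\prod_x(2\pi|x|/L)^{-k\gamma_x^2}$, which is of the above form. So is the contribution of pairs lying in the same half-plane.

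It therefore suffices to prove the inequality for
$$\widetilde Z(\alpha,\beta)=\|P\phi_{\alpha\beta}^{\otimes k}\|,\qquad\phi_{\alpha\beta}=\prod_{x,y}|x-\bar y|^{-2\alpha_x\beta_y}\ e^{2S^3(u_\gamma)}\psi_1,$$
where $u_\gamma$ is now defined with the Euclidean distance.

**Step 2.** We express $\phi_{\alpha\beta}$ through a positive semidefinite kernel. For finitely supported real measures on the upper half-plane put
$$\mathcal E(\mu,\nu)=\iint\log\frac{\mathrm i}{u-\bar v}\,d\mu(u)\,d\nu(v),\qquad\log\frac{\mathrm i}{u-\bar v}=\int_0^\infty\big(e^{\mathrm isu}\,\overline{e^{\mathrm isv}}-e^{-s}\big)\frac{ds}s.$$
Restrict to measures of a fixed total mass, and truncate the integral to $s\ge\varepsilon$. Then $\mathcal E$ becomes a positive semidefinite kernel minus a real constant. By the Schur product theorem and the limit $\varepsilon\to0$, the kernel $e^{\mathcal E}$ is positive semidefinite on such measures.

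Let $n=N/2$. Describe a configuration $U$ by two subsets of the $n$ upper sites: the set $X$ of up spins above the axis, and the mirror image $X'$ of the set of down spins below it. The condition $|U|=n$ means $|X|=|X'|$.

Take complements within the upper sites, and identify sets with their counting measures. Put $s_j=1$ for $j\in X$ and $s_j=-1$ for $j\in X^c$. Define
$$\rho(X,\alpha)=\prod_{i\in X,\ j\in X^c}\frac1{z_i-z_j}\ \prod_{j\in X\cup X^c}\ \prod_x|z_j-x|^{s_j\alpha_x},$$
$$K_{\alpha\beta}(X,X')=\mathbf 1\{|X|=|X'|\}\ \rho(X,\alpha)\,\overline{\rho(X',\beta)}\ e^{\mathcal E(X+\alpha,\,X'+\beta)+\mathcal E(X^c-\alpha,\,X'^c-\beta)}.$$
This is a positive semidefinite kernel in the pairs $(X,\alpha)$, $(X',\beta)$, as long as the charge distributions have a fixed mass.

Split the product (1.1) into four parts according to the half-planes containing $z_i$ and $z_j$. With $m=|X|$ this gives
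$$\psi_1(U)=(-1)^{m(n-m)}(-\mathrm i)^{m^2}\,\mathrm i^{(n-m)^2}K_{00}(X,X')=\mathrm i^{n^2}(-1)^mK_{00}(X,X').$$
The terms in the exponent that involve $\alpha$ or $\beta$ are
$$\mathcal E(X-X^c,\beta)+\mathcal E(\alpha,X'-X'^c)+2\mathcal E(\alpha,\beta).$$
Their real parts, together with the factors in $\rho$, reproduce the multiplier of $\psi_1$ in $\phi_{\alpha\beta}$. Their imaginary parts are affine functions of the spins, and so is $m$.

Hence $\phi_{\alpha\beta}$ and $K_{\alpha\beta}$ differ by a constant phase and by rotations of individual spins about the third axis. Applied to all $k$ factors, these rotations commute with $P$.

**Step 3.** We conclude by the Cauchy–Schwarz inequality. By positivity there are matrices $A_\alpha,A_\beta$ with $K_{\mu\nu}=A_\mu A_\nu^*$ for $\mu,\nu\in\{\alpha,\beta\}$. Let $P_+$ be the projection $P$ for the upper sites, and put $B_\mu=P_+A_\mu^{\otimes k}$.

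Flipping all $k$ spins at a site commutes with symmetrization. So Step 2 gives $\widetilde Z(\mu,\nu)=\|B_\mu B_\nu^*\|_{\rm HS}$, where the norm is the Hilbert–Schmidt norm. Therefore
$$\widetilde Z(\alpha,\beta)^2=\operatorname{Tr}(B_\alpha^*B_\alpha B_\beta^*B_\beta)\le\|B_\alpha^*B_\alpha\|_{\rm HS}\,\|B_\beta^*B_\beta\|_{\rm HS}=\widetilde Z(\alpha,\alpha)\,\widetilde Z(\beta,\beta).\qquad∎$$

### 6.2. Proof of Theorem 1.5

Let $x$ and $y$ be obtained from $z_i$ and $z_j$ by adding $1/2$ to the coordinate $a$. Put $\gamma=(\delta_x-\delta_y)/(2k)$.

**Step 1.** We prove a chessboard estimate. Consider sequences $\eta=(\eta_b)_{b\in\mathbb Z/L\mathbb Z}$ of finitely supported real measures on $\mathbb Z+\frac12$. Such a sequence encodes the charge distribution equal to $(-1)^b\eta_b$ on row $b$. Call $\eta$ neutral if this distribution has mass zero. Constant sequences are neutral because $L$ is even. We claim that, for neutral $\eta$,
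$$Z(\eta)\le\prod_bZ(\eta_b,\dots,\eta_b)^{1/L}.\tag{6.2}$$

Let $\Phi(\eta)$ be the left side divided by the right side. Cut $\mathbb Z/L\mathbb Z$ into two intervals of length $L/2$. Let $\eta^+$ and $\eta^-$ be obtained by keeping one of the two halves of $\eta$ and mirroring it onto the other. The reflection changes the parity of $b$, so $\eta^\pm$ are neutral, and Lemma 6.1 gives
$$\Phi(\eta)^2\le\Phi(\eta^+)\Phi(\eta^-).$$

Maximize $\Phi$ over the neutral sequences with entries in a given finite set. If $\eta$ is a maximizer, then so are $\eta^\pm$. Reflecting at the end of a longest run of equal entries either doubles the run or produces a constant sequence. So the maximum is attained at a constant sequence, where $\Phi=1$. This proves (6.2).

**Step 2.** We show that $Z(\pm\gamma)\le C$. For these distributions, at most two factors in (6.2) differ from $1$. Each of them comes from at most two rings of $L$ alternating charges $\pm1/(2k)$. It suffices to bound $Z$ for such rings by $e^{CL}$.

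For a ring at coordinate $a$, with radius $s=e^{2\pi a/L}$,
$$\sum_b(-1)^b\log D\big(z,se^{2\pi\mathrm ib/L}\big)=\log\bigg|\frac{z^{L/2}-s^{L/2}}{z^{L/2}+s^{L/2}}\bigg|.$$
If $z$ lies on a row at coordinate $a'\ne a$, this has absolute value $\log\coth(\pi|a-a'|/2)$. Its sum over all sites is at most $CL$. Since $\|2S^3_l\|\le k$ at every site $l$, the norm in the definition of $Z$ is at most $e^{CL}$.

The same formula bounds the product over pairs from two different rings by $e^{CL}$. For the points $x_b=se^{2\pi\mathrm ib/L}$ of a single ring,
$$\sum_{b<b'}(-1)^{b+b'}\log D(x_b,x_{b'})=\frac L2\log\frac\pi2.$$
This holds because the product of $|1-e^{2\pi\mathrm ib/L}|$ equals $L/2$ over even $b\ne0$ and equals $2$ over odd $b$. Together these bounds give $Z(\pm\gamma)\le C$.

**Step 3.** We apply the complex rotation. Write $D_0=D(x,y)=D(z_i,z_j)$ and $H=2S^3(u_\gamma)$. Step 2 says that
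$$\|e^{\pm H}\psi\|\le CD_0^{1/(2k)}.$$

By (6.1), $D(z_i,x)=D(z_j,y)\le1$. Also, shifting an integer $a$ by $\pm1/2$ decreases $|\sinh(\pi a/L)|$ by a factor of at most $2\cosh(\pi/4)$. Hence $D(z_i,y)\geq D_0/C$ and $D(z_j,x)\ge D_0/C$. It follows that
$$\|e^HS_i^+S_j^-e^{-H}\|=\Big(\frac{D(z_i,x)\,D(z_j,y)}{D(z_i,y)\,D(z_j,x)}\Big)^{1/k}\|S_i^+S_j^-\|\le Ck^2D_0^{-2/k}.$$
Therefore
$$|\langle S_i^+S_j^-\rangle|=\big|\big\langle e^{-H}\psi,\,(e^HS_i^+S_j^-e^{-H})\,e^H\psi\big\rangle\big|\le Ck^2D_0^{-1/k}.$$

By Proposition 5.2 the state $\psi$ is a singlet, so $\langle\mathbf S_i\cdot\mathbf S_j\rangle=\frac32\langle S_i^+S_j^-\rangle$. Finally, (6.1) gives $D_0\ge\frac2\pi\,\mathrm{dist}(i,j)$. ∎
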